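\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\calH}{\mathcal H}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\slit}{\R^n\setminus\{0\}}

\title[A Cauchy formula and one-fibre determination]{A Cauchy formula and
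one-fibre determination for projectively flat Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Projectively flat Finsler metrics are the regular solutions of Hilbert's
fourth problem. Li, Liu and Zhang showed that those of flag curvature one
are real analytic, and that their germs correspond exactly to real-analytic
data on one tangent fibre. We give a simpler proof. One application of
Stokes' theorem shows that $Q=P+iF$, formed from the metric $F$ and its
projective factor $P$, is reproduced by a Cauchy integral in which $Q$
itself plays the part of the imaginary unit. The integrand is rational in
the point of evaluation, and analyticity follows at once. The converse
comes from an explicit series. The proof needs no change of coordinates, no
inverse or implicit function theorem, and no patching of local solutions.
We also give short proofs of one-fibre uniqueness for every constant
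curvature and of the description of the maximal domain of the real scalar
equation.
\end{abstract}

\maketitle

\section{Introduction}

The regular form of Hilbert's fourth problem concerns Finsler metrics $F$
on an open set $\Omega\subset\R^n$, $n\ge2$, whose geodesics run along
straight lines. Such a metric is called projectively flat. Its geodesic
coefficients are $G^i=Py^i$, and the function $P$ is its projective factor.
By the work of Berwald~\cite{Berwald}, the projectively flat metrics of
constant flag curvature $\mathbf K$ are described by the system
\begin{equation}\label{eq:system}
 F_{x^k}=(PF)_{y^k},\qquad P_{x^k}=PP_{y^k}-\mathbf KFF_{y^k}.
\end{equation}
If $\kappa\in\C$ and $\kappa^2=-\mathbf K$, then \eqref{eq:system} shows
that $Q=P+\kappa F$ satisfies
\begin{equation}\label{eq:scalar}
 Q_{x^k}=Q\,Q_{y^k},\qquad k=1,\dots,n.
\end{equation}

Positive curvature has long been tied to complex analysis. Funk described
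the planar case by a holomorphic function of one variable, and Bryant
related the problem in every dimension to complex hypersurfaces of
projective space; see~\cite{Bryant} for both. Bryant also realized every
analytic strongly convex indicatrix at a prescribed point.
Shen~\cite{Shen} expressed the solutions that are analytic in $x$ as power
series built from $F(0,\cdot)$ and $P(0,\cdot)$, and constructed solutions
from implicit equations. Li~\cite{Li} obtained a local classification,
assuming a complex extension when $\mathbf K=1$. The global theory is
developed by Li and Zhao~\cite{LZ}.

Recently Li, Liu and Zhang~\cite{LLZ} showed that the extension assumption
is unnecessary. Our purpose is to give a simpler proof of their main
theorem.

\begin{maintheorem}[\cite{LLZ}]\label{thmA}
\textup{(i)} If $F$ is a smooth projectively flat Finsler metric with
$\mathbf K=1$ on an open set $\Omega\subset\R^n$, then $F$ and its
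projective factor $P$ are real analytic on $\Omega\times(\slit)$.

\textup{(ii)} Take a smooth Minkowski norm $\psi$ and a positively
one-homogeneous real function $\phi\in C^\infty(\slit)$. There is such a
metric near the origin with $F(0,\cdot)=\psi$ and $P(0,\cdot)=\phi$
precisely when $\psi$ and $\phi$ are real analytic on $\slit$. In that case
$(F,P)$ is unique near the fibre over the origin.
\end{maintheorem}

The proof of (i) in~\cite[Section~3]{LLZ} has four steps. With $Q=P+iF$,
the inverse function theorem makes $y+(x-x_0)Q$ a chart. The system is
transformed into the Cauchy--Riemann equations in that chart. The
regularity theorem for these equations is applied. Finally, since the chart
depends on $Q$ and is not yet known to be analytic, the holomorphic
implicit function theorem is used to return to $(x,y)$.

We replace all four steps by one identity in the original variables:
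\begin{equation}\label{eq:cauchy}
 Q(a,b)=\frac1{(2\pi i)^n}\int_T Q\,
 \frac{\dd Z^1}{Z^1}\wedge\dots\wedge\frac{\dd Z^n}{Z^n},
 \qquad Z^k=y^k-b^k+(x^k-a^k)\,Q(x,y).
\end{equation}
Here $T$ is a fixed product of circles in the real $(x^k,y^k)$-planes. The
integrand is a rational function of $(a,b)$, so $Q$ is analytic. The
identity is proved as the classical Cauchy formula is proved, by observing
that the form is closed and shrinking $T$. Thus the whole of (i) takes
about the work that lies behind the third step alone.

For one pair of variables, \eqref{eq:scalar} is the complex Burgers
equation. In that case a Cauchy--Pompeiu formula whose imaginary unit is a
variable solution of the equation was given by
Alay\'on-Solarz~\cite[Chapter~6]{AS}; this is the closest precedent for
\eqref{eq:cauchy} that we know. Analyticity for general nonlinear
first-order equations is treated microlocally by Hanges and
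Tr\`eves~\cite{HT}. We use neither result.

For (ii), the argument of~\cite{LLZ} takes a holomorphic implicit root near
each direction, patches these roots over the sphere, and recovers
homogeneity from a complexified Euler identity. We use instead the series
\begin{equation}\label{eq:series}
 Q=\sum_{m\ge0}\frac{(x^k\partial_{y^k})^m(\alpha^{m+1})}{(m+1)!},
 \qquad\alpha=\phi+i\psi,
\end{equation}
whose terms are homogeneous and are defined in all directions from the
start. This is Lagrange's inversion series. Its use for the present problem
is due to Shen, who states that it gives a solution provided it converges;
see \cite[Section~1]{Shen} and \cite[Example~4.1]{Shen2026}. We check
directly both that it converges and that it solves~\eqref{eq:scalar}.

The other two principal results of~\cite{LLZ} also have short proofs, and we
include them.

\begin{maintheorem}[\cite{LLZ}]\label{thmB}
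On a connected open set $\Omega\subset\R^n$, consider smooth projectively
flat Finsler metrics $F_1,F_2$ of one constant flag curvature $\mathbf K$,
with projective factors $P_1,P_2$. If the pairs $(F_1,P_1)$ and $(F_2,P_2)$
agree on $\{x_0\}\times(\slit)$ for some $x_0\in\Omega$, then they agree on
$\Omega\times(\slit)$.
\end{maintheorem}

For a real, positively one-homogeneous $\alpha\in C^\infty(\slit)$, put
\[
 \Delta(x,\xi)=1-x^k\alpha_{y^k}(\xi),\qquad
 \calH_\alpha=\{x\in\R^n:\Delta(x,\xi)>0\text{ for all }\xi\ne0\}.
\]

\begin{maintheorem}[\cite{LLZ}]\label{thmC}
The set $\calH_\alpha$ is a convex open neighbourhood of the origin. On
$\calH_\alpha\times(\slit)$ the equation $Q=\alpha(y+xQ)$ defines a smooth,
positively one-homogeneous real solution of~\eqref{eq:scalar} with
$Q(0,\cdot)=\alpha$. If a solution with these properties is given over a
connected open set $\Omega\ni0$, then $\Omega\subset\calH_\alpha$ and the
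given solution is the restriction of $Q$.
\end{maintheorem}

The existence part of Theorem~\ref{thmC} is the monotonicity argument
of~\cite{Li,LLZ}, which we keep. For maximality we use the same
characteristic identity as~\cite[Lemma~4.1]{LLZ}, but we obtain it from a
scalar linear equation, without constructing or inverting a flow. The proof
of Theorem~\ref{thmB} then needs neither the local classification nor any
formula for $F$.

Section~\ref{sec:prelim} collects the conventions and three basic facts.
Section~\ref{sec:positive} proves \eqref{eq:cauchy} and Theorem~\ref{thmA}.
Section~\ref{sec:real} proves Theorems~\ref{thmC} and~\ref{thmB}.

\section{Preliminaries}\label{sec:prelim}

We use the summation convention. A function is called \emph{homogeneous} if
$f(x,ty)=tf(x,y)$ for all $t>0$. If it is continuous for $y\ne0$, then
setting $f(x,0)=0$ extends it continuously, and we always make this
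extension. A \emph{Finsler metric} on $\Omega$ is a homogeneous function $F$
that is smooth and positive on $\Omega\times(\slit)$, with $\Hess_y(F^2)$
positive definite there. A \emph{Minkowski norm} is such a function of $y$
alone.

The only result that we take from Finsler geometry is the classical
translation of the problem into~\eqref{eq:system}, which is also the
starting point of~\cite{LLZ}.

\begin{lemma}[\cite{Berwald}; {\cite[Lemma~3.3]{Shen}}]\label{lem:berwald}
Let $F$ be a Finsler metric on $\Omega$, let $P$ be a smooth homogeneous
real function on $\Omega\times(\slit)$, and let $\mathbf K\in\R$. Then
\eqref{eq:system} holds if and only if $F$ is projectively flat with
projective factor $P$ and flag curvature $\mathbf K$.
\end{lemma}

When $\mathbf K=1$, the two equations in \eqref{eq:system} are the imaginary
and real parts of \eqref{eq:scalar} for $Q=P+iF$, so the two systems are
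equivalent.

\begin{lemma}[\cite{Shen}]\label{lem:jet}
A smooth solution of \eqref{eq:scalar} satisfies
$\partial_x^\beta Q=\partial_y^\beta(Q^{|\beta|+1})/(|\beta|+1)$ for every
multi-index $\beta$.
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:scalar} by $Q^{j-1}$ gives
$\partial_{x^k}(Q^j/j)=\partial_{y^k}\bigl(Q^{j+1}/(j+1)\bigr)$. Apply this
for $j=1,\dots,|\beta|$.
\end{proof}

The last fact is needed only in Section~\ref{sec:real}.

\begin{lemma}\label{lem:zero}
Suppose that a $C^1$ function $u$ on a connected open subset of $\R^n$
satisfies $u_{x^k}=c_ku$ for all $k$, with continuous coefficients $c_k$. If
$u$ has a zero, then $u\equiv0$.
\end{lemma}

\begin{proof}
Join the zero to any other point by a polygonal path. On each segment, $u$
satisfies an ordinary differential equation $u'=cu$.
\end{proof}

\section{Analyticity and initial data in positive curvature}
\label{sec:positive}

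We first prove the integral formula, which gives analyticity and
uniqueness. We then sum the series, which gives existence.

\subsection{The integral representation}

Fix $(x_0,y_0)\in\R^n\times\R^n$ and $r>0$. Let $B$ be the product of the
$n$ closed discs $(x^k-x_0^k)^2+(y^k-y_0^k)^2\le r^2$. Let $T\subset B$ be
the torus
\[
 x^k=x_0^k+r\sin t_k,\qquad y^k=y_0^k+r\cos t_k,\qquad 0\le t_k\le2\pi,
\]
oriented by $\dd t_1\wedge\dots\wedge\dd t_n$.

\begin{theorem}\label{thm:cauchy}
Let $Q$ be a smooth solution of \eqref{eq:scalar} with $\im Q>0$ on a
neighbourhood of $B$. Then \eqref{eq:cauchy} holds at every interior point
$(a,b)$ of $B$. Consequently $Q$ is real analytic near $(x_0,y_0)$.
\end{theorem}

\begin{proof}
Because $\im Q>0$, the function $Z^k=y^k-b^k+(x^k-a^k)Q$ vanishes only where
$(x^k,y^k)=(a^k,b^k)$. Away from these $n$ sets, the integrand $\omega$ of
\eqref{eq:cauchy} is a closed form. Indeed, put
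$\theta^k=\dd y^k+Q\,\dd x^k$. Then \eqref{eq:scalar} and the definition of
$Z^k$ give
\[
 \dd Q=Q_{y^j}\theta^j,\qquad \dd Z^k=\theta^k+(x^k-a^k)\,\dd Q .
\]
These $n+1$ forms lie in the complex span of $\theta^1,\dots,\theta^n$, so
their wedge product vanishes, and $\dd\omega=0$.

For $0<s\le1$, let $\sigma_s$ be the dilation of $\R^{2n}$ with centre
$(a,b)$ and ratio $s$. The tori $\sigma_s(T)$ lie in $B$ and avoid the $n$
excluded sets. By Stokes' theorem,
\[
 \int_T\omega=\int_T\sigma_s^*\omega .
\]
Now $Z^k\circ\sigma_s=s\,[\,y^k-b^k+(x^k-a^k)\,Q\circ\sigma_s\,]$, and the
factor $s$ cancels in the logarithmic derivative. Hence $\sigma_s^*\omega$
is the form $\omega$ with $Q$ replaced by $Q\circ\sigma_s$. As $s\to0$, this
function tends in $C^1(B)$ to the constant $q=Q(a,b)$. When $Q$ is replaced
by $q$, each $Z^k$ depends only on $t_k$ and, since $\im q>0$, runs once
anticlockwise round an ellipse enclosing $0$. We may therefore pass to the
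limit, and the limit is $(2\pi i)^nq$. This proves~\eqref{eq:cauchy}.

On $T$, the coefficient of $\dd t_1\wedge\dots\wedge\dd t_n$ in $\omega$ is a
quotient of polynomials in $(a,b)$ whose coefficients are continuous in
$t$. Its denominator $Z^1\cdots Z^n$ has no zero on the compact set $T$ when
$(a,b)=(x_0,y_0)$, and so it stays away from zero for all complex $(a,b)$
near that point. The right side of \eqref{eq:cauchy} is thus holomorphic in
$(a,b)$ near $(x_0,y_0)$.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $\Omega\subset\R^n$ be open and connected. A smooth solution of
\eqref{eq:scalar} on $\Omega\times(\slit)$ with $\im Q>0$ is real analytic,
and is determined by $Q(x_0,\cdot)$ for any one $x_0\in\Omega$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:cauchy} applies at every point. For fixed $y\ne0$, the
analytic function $Q(\cdot,y)$ is determined on $\Omega$ by its Taylor series
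at $x_0$, and Lemma~\ref{lem:jet} computes that series from $Q(x_0,\cdot)$.
\end{proof}

\subsection{The solution with prescribed initial data}

\begin{proposition}\label{prop:series}
Let $\alpha:\slit\to\C$ be real analytic and homogeneous. For some
$\varepsilon>0$, the series \eqref{eq:series} converges for
$|x|<\varepsilon$, $y\ne0$ to a real-analytic homogeneous solution of
\eqref{eq:scalar} with $Q(0,\cdot)=\alpha$.
\end{proposition}

\begin{proof}
Write $D=x^k\partial_{y^k}$ and
\[
 U_j=\sum_{m\ge0}\frac{D^m(\alpha^{m+j})}{m!\,(m+j)}\qquad(j\ge1),
\]
so that $Q=U_1$. By compactness there are $\rho,M>0$ such that, for every
$u$ in the unit sphere $\Sn$, the function $\alpha$ extends holomorphically
to the complex ball $|z-u|<2\rho$ with $|\alpha|\le M$. For complex $x,y$
with $|y-u|<\rho$, Cauchy's inequality for $t\mapsto\alpha(y+tx)^{m+j}$
gives
\[
 \frac{|D^m(\alpha^{m+j})|}{m!}\le M^j\Bigl(\frac{M|x|}{\rho}\Bigr)^m .
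\]
So each $U_j$ is holomorphic for $|x|<\varepsilon:=\rho/M$ and
$|y-u|<\rho$. All its terms are positively homogeneous of degree $j$ in $y$.
Hence $U_j$ converges, is real analytic, and has degree $j$ for all real
$|x|<\varepsilon$ and $y\ne0$.

Termwise differentiation gives $\partial_{x^k}U_j=\partial_{y^k}U_{j+1}$.
The functions $E_j=U_j-Q^j/j$ therefore satisfy
\[
 E_j(0,\cdot)=0,\qquad
 \partial_{x^k}E_j=\partial_{y^k}E_{j+1}-Q^{j-1}\partial_{y^k}E_2 .
\]
If all $E_j$ vanish to order $N$ along $x=0$, these equations show that they
all vanish to order $N+1$. Being analytic, they are identically zero. In
particular $U_2=Q^2/2$, and $Q_{x^k}=\partial_{y^k}U_2=QQ_{y^k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
For a metric with $\mathbf K=1$, the function $Q=P+iF$ solves
\eqref{eq:scalar} and has positive imaginary part.
Corollary~\ref{cor:unique}, applied over balls, gives (i) together with the
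necessity and the uniqueness in (ii).

Conversely, let $\psi$ and $\phi$ be analytic. Apply
Proposition~\ref{prop:series} to $\alpha=\phi+i\psi$, and put $P=\re Q$ and
$F=\im Q$. This pair has the required initial values and solves
\eqref{eq:system} with $\mathbf K=1$. The open conditions $F>0$ and
$\Hess_y(F^2)>0$ hold on the compact set $\{0\}\times\Sn$. By homogeneity
they hold for all small $x$ and all $y\ne0$. Thus $F$ is a Finsler metric
near the origin, and Lemma~\ref{lem:berwald} finishes the proof.
\end{proof}

\begin{remark}
The auxiliary result \cite[Theorem~3.1]{LLZ}, which allows $C^1$ solutions
and gives an implicit representation, is not needed above, but it follows
too. The form $\omega$ is the pull-back of a smooth form by the map $(Q,Z)$,
and Stokes' theorem holds for $C^1$ chains. So the proof of
Theorem~\ref{thm:cauchy} is valid for $Q\in C^1$; if $\im Q<0$, apply it to
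$\overline Q$. Now take $x_0=0$, extend $Q$ holomorphically near $(0,y_0)$,
and put $h=Q(0,\cdot)$. The extension still solves \eqref{eq:scalar}. For
$(x,y)$ near $(0,y_0)$ and $q=Q(x,y)$, the function
$u(t)=Q((1-t)x,y+tqx)-q$ satisfies $u'=-u\,x^kQ_{y^k}$ and $u(0)=0$. Hence
$u(1)=0$, that is, $Q=h(y+xQ)$.
\end{remark}

\section{Real solutions and one-fibre uniqueness}\label{sec:real}

We now treat real solutions of \eqref{eq:scalar}, which govern the case
$\mathbf K\le0$.

\subsection{The maximal scalar domain}

Write $\Theta_x(\xi)=\xi-x\alpha(\xi)$.

\begin{lemma}\label{lem:char}
Let $\Omega\ni0$ be open and connected, and let $Q$ be a smooth homogeneous
real solution of \eqref{eq:scalar} on $\Omega\times(\slit)$ with
$Q(0,\cdot)=\alpha$. For all $x\in\Omega$ and $\xi\ne0$ we have
$\Theta_x(\xi)\ne0$ and
\begin{equation}\label{eq:char}
 Q(x,\Theta_x(\xi))=\alpha(\xi).
\end{equation}
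Moreover, $\Omega\subset\calH_\alpha$.
\end{lemma}

\begin{proof}
Fix $\xi\ne0$. The vector $\Theta_x(\xi)$ vanishes for at most one
$x=x_*$, and $x_*\ne0$. As $n\ge2$, deleting this point leaves $\Omega$
connected. On what remains, $u(x)=Q(x,\Theta_x(\xi))-\alpha(\xi)$ satisfies
\[
 u_{x^k}=Q_{x^k}-\alpha(\xi)Q_{y^k}=Q_{y^k}\,u,\qquad u(0)=0,
\]
so $u=0$ by Lemma~\ref{lem:zero}. If $x_*$ were in $\Omega$, continuity
would give $\alpha(\xi)=Q(x_*,0)=0$, and then $\xi=x_*\alpha(\xi)=0$. Hence
no point was deleted, and \eqref{eq:char} holds.

Differentiating \eqref{eq:char} with respect to $\xi$ in the direction $x$
gives $\Delta\,x^kQ_{y^k}=1-\Delta$. Thus $\Delta(\cdot,\xi)$ has no zero on
$\Omega$. It equals $1$ at the origin, so it is positive on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The set $\calH_\alpha$ is defined by affine inequalities that hold at $0$,
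so it is convex and contains $0$. It is open because $\Delta(x,\xi)$ is
unchanged by positive scaling of $\xi$ and $\Sn$ is compact.

Let $x\in\calH_\alpha$ and $y\ne0$. The function $q\mapsto q-\alpha(y+xq)$
is continuous on $\R$. Except at one point at most, it has derivative
$\Delta(x,y+xq)\ge\min_{\Sn}\Delta(x,\cdot)>0$. It therefore has a unique
zero $Q(x,y)$. By uniqueness, $Q$ is homogeneous and $Q(0,\cdot)=\alpha$.
The vector $\xi=y+xQ$ satisfies
\begin{equation}\label{eq:onto}
 \alpha(\xi)=Q(x,y),\qquad \Theta_x(\xi)=y,
\end{equation}
so $\xi\ne0$. The implicit function theorem now shows that $Q$ is smooth,
with
\[
 \Delta(x,\xi)\,Q_{y^k}=\alpha_{y^k}(\xi),\qquad
 \Delta(x,\xi)\,Q_{x^k}=Q\,\alpha_{y^k}(\xi).
\]
This gives \eqref{eq:scalar}. If $\widetilde Q$ is another solution as in
the theorem, defined over $\Omega$, then Lemma~\ref{lem:char} and
\eqref{eq:onto} yield $\Omega\subset\calH_\alpha$ and
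$\widetilde Q(x,y)=\alpha(\xi)=Q(x,y)$.
\end{proof}

\subsection{Uniqueness for every constant curvature}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We may assume $x_0=0$. If $\mathbf K>0$, apply Corollary~\ref{cor:unique}
to $P_j+i\sqrt{\mathbf K}\,F_j$, $j=1,2$. If $\mathbf K<0$, apply
Theorem~\ref{thmC} to $P_j+\sqrt{-\mathbf K}\,F_j$ and to
$P_j-\sqrt{-\mathbf K}\,F_j$.

If $\mathbf K=0$, Theorem~\ref{thmC} gives $P_1=P_2=:P$ and
$\Omega\subset\calH_\alpha$, where $\alpha=P(0,\cdot)$. The difference
$W=F_1-F_2$ satisfies $W_{x^k}=(PW)_{y^k}$. Fix $\xi\ne0$ and put
$w(x)=W(x,\Theta_x(\xi))$. By \eqref{eq:char},
\[
 w_{x^k}=W_{x^k}-PW_{y^k}=P_{y^k}\,w,\qquad w(0)=0,
\]
so $w=0$ by Lemma~\ref{lem:zero}. By \eqref{eq:onto}, every $y\ne0$ is of
the form $\Theta_x(\xi)$. Hence $W=0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AS}
D.~Alay\'on-Solarz,
\emph{Variable elliptic structures on the plane: transport dynamics,
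rigidity, and function theory}, arXiv:2601.19274 (2026).

\bibitem{Berwald}
L.~Berwald,
\emph{\"Uber die $n$-dimensionalen Geometrien konstanter Kr\"ummung, in
denen die Geraden die k\"urzesten sind},
Math. Z. \textbf{30} (1929), 449--469.

\bibitem{Bryant}
R.~L. Bryant,
\emph{Some remarks on Finsler manifolds with constant flag curvature},
Houston J. Math. \textbf{28} (2002), 221--262; arXiv:math/0107228.

\bibitem{HT}
N.~Hanges and F.~Tr\`eves,
\emph{On the analyticity of solutions of first-order nonlinear PDE},
Trans. Amer. Math. Soc. \textbf{331} (1992), 627--638.

\bibitem{Li}
B.~Li,
\emph{On the classification of projectively flat Finsler metrics with
constant flag curvature},
Adv. Math. \textbf{257} (2014), 266--284; arXiv:1308.2986.

\bibitem{LLZ}
B.~Li, K.~Liu and L.~Zhang,
\emph{One-fibre determination and maximal domains for projectively flat
Finsler metrics}, arXiv:2611.39656 (2026).

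\bibitem{LZ}
B.~Li and W.~Zhao,
\emph{Hilbert's fourth problem in the constant curvature setting},
arXiv:2510.25171 (2025).

\bibitem{Shen}
Z.~Shen,
\emph{Projectively flat Finsler metrics of constant flag curvature},
Trans. Amer. Math. Soc. \textbf{355} (2003), 1713--1728. Numbering refers
to arXiv:math/0109178.

\bibitem{Shen2026}
Z.~Shen,
\emph{Analytic projective Finsler metrics and sprays},
arXiv:2611.26859 (2026).

\end{thebibliography}

\end{document}
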